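\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{On the Erd\H{o}s--Rademacher problem beyond cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Rademacher problem asks for the minimum density $g_H(p)$ of a graph $H$ in large graphs of edge density $p$. Razborov, Nikiforov and Reiher solved it for cliques. To our knowledge, the whole function $g_H$ has not been determined for any other connected non-bipartite graph. We determine it for infinitely many connected graphs of every chromatic number $r+1\ge3$, including the $k$-fold blow-ups of all long odd cycles, for each $k\ge 2$. We also find all the minimizers. There is exactly one phase transition. Below it the minimizer is the Tur\'an graph with random edges added inside its parts, and above it the minimizer is the random graph. The transition is exponentially close to the Tur\'an density.
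\end{abstract}

\section{Introduction}
We use the language of graph limits~\cite{Lbook}. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $\Omega$ is an atomless probability space. We identify $W$ with its integral operator, and write $W^j(x,y)$ for the kernel of the $j$-th power. For a tuple $S$ of points, let $W(z,S):=\prod_{x\in S}W(z,x)$ and $d(S):=\int W(z,S)\,dz$. The homomorphism density of a graph $H$ is $t(H,W)$, and $t(K_2,W)$ is the \emph{density} of $W$. The \emph{blow-up} $G[k]$ is obtained from $G$ by replacing each vertex $a$ by an independent set $V_a$ of size $k$, called a \emph{class}, and each edge by a copy of $K_{k,k}$. A graph is \emph{color-critical} if deleting some edge lowers its chromatic number.

Let $g_H(p)$ be the minimum of $t(H,W)$ over graphons of density $p$. Up to normalization, this is the asymptotically smallest number of copies of $H$ in a large graph of edge density $p$. If $\chi(H)=r+1$, then $g_H(p)=0$ exactly when $p\le 1-1/r$. The following problem goes back to Rademacher and Erd\H{o}s~\cite{E}.

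\begin{problem}\label{prob}
Given $H$, determine $g_H(p)$ for all $p$.
\end{problem}

For cliques, Lov\'asz and Simonovits~\cite{LS} conjectured the answer. It was proved by Razborov~\cite{Ra} for $K_3$, by Nikiforov~\cite{N} for $K_4$ and by Reiher~\cite{Re} in general; see~\cite{HHW} for the exact version. Many bipartite graphs satisfy Sidorenko's inequality $t(H,W)\ge p^{e(H)}$~\cite{S,LiSz,CKLL}, so that the random graph is a minimizer, although a counterexample to Sidorenko's conjecture was recently announced~\cite{O}.

For other graphs, the known results cover restricted ranges of $p$. One line of work considers graphs with a subquadratic number of edges beyond the Tur\'an number. Mubayi~\cite{M} and Pikhurko and Yilma~\cite{PY} treated color-critical graphs in this range; see~\cite{KMP,MY} for further graphs. In the same spirit, Balogh and Liu~\cite{BL} found how many $K_4$-saturating edges are forced by one edge above Mantel's bound. Another line considers the densities $1-1/j$ with $j$ an integer. At these densities Tur\'an graphs are optimal for $C_5$~\cite{BDLP}, for all odd cycles~\cite{IKY}, and, when $j$ is large, for all graphs whose girth is odd~\cite{K}. When the girth is even, Fox and Wei~\cite{FW} showed that the random graph is a local minimizer.

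We solve Problem~\ref{prob} completely for an infinite family of connected graphs of each chromatic number at least three. The simplest members are the blow-ups of odd cycles.

\begin{theorem}\label{cycle}
Let $k\ge2$, and let $n$ be odd and sufficiently large. There is $p^*\in(1/2,1)$ such that
$$
g_{C_n[k]}(p)=\begin{cases}0&\text{if }p\le 1/2,\\ \tr A_p^n&\text{if }1/2< p\le p^*,\\ p^{nk^2}&\text{if }p\ge p^*,\end{cases}
$$
where $A_p$ is the matrix with entries $2^{-k}\binom kj(2p-1)^{ij+(k-i)(k-j)}$ for $0\le i,j\le k$. As $n\to\infty$,
$$2p^*-1=(1+o(1))\big(2n(2^k-1)\big)^{-1/k^2}2^{-(1-1/k)n}.$$
\end{theorem}

Call a graph \emph{$(D,s)$-thin} if it is connected, has maximum degree at most $D$, and has at most $s$ vertices of degree different from $2$. For $p\ge 1-1/r$, let $B_{r,p}$ be the graphon with $r$ parts of equal measure that equals $1$ between the parts and $1-r(1-p)$ inside them.

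\begin{theorem}\label{main}
Let $k,D\ge 2$ and $s\ge0$, and let $n$ be sufficiently large. Let $G$ be an $n$-vertex color-critical $(D,s)$-thin graph of girth at least $12D^2k^3$ with $\chi(G)=r+1\ge3$, and let $H=G[k]$. Then for every $p>1-1/r$,
$$g_H(p)=\min\{t(H,B_{r,p}),\ p^{e(H)}\}.$$
Moreover, there is $p^*=1-1/r+e^{-\Omega(n)}$ such that the only minimizer is $B_{r,p}$ if $p<p^*$, and the constant graphon if $p>p^*$. At $p^*$ these two graphons are the only minimizers.
\end{theorem}

Theorem~\ref{main} follows from two results, according to how far $W$ is from being $r$-partite. Let $\beta(W)$ be the minimum of $\sum_{i=1}^r\langle w_i,Ww_i\rangle$ over nonnegative functions with $w_1+\dots+w_r=1$. The minimum exists by weak compactness. If $W$ has density $p$, then
\begin{equation}\label{be}
\beta(W)\ge p-(1-1/r).
\end{equation}

\begin{theorem}\label{far}
For $k,D\ge2$ and $s\ge 0$ there is $\eta>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex triangle-free $(D,s)$-thin graph with $\chi(G)=r+1\ge3$, and let $H=G[k]$. If $W$ has density $p\ge1-1/r$ and $\beta(W)\ge e^{-\eta n}$, then $t(H,W)\ge p^{e(H)}$. Equality holds only if $W$ is constant.
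\end{theorem}

\begin{theorem}\label{near}
Fix $\eta>0$, and let $H$ be as in Theorem~\ref{main}, with $n$ large also in terms of $\eta$. If $W$ has density $p>1-1/r$ and $\beta(W)\le e^{-\eta n}$, then $t(H,W)\ge t(H,B_{r,p})$. Equality holds only if $W=B_{r,p}$ for some partition.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eta$ from Theorem~\ref{far}. The two theorems give the formula, and show that there are no other minimizers. Write $p=1-1/r+\eps$ and consider the ratio $t(H,B_{r,p})/p^{e(H)}$. It vanishes at $\eps=0$. By~\eqref{be} and Theorem~\ref{far}, it exceeds $1$ if $\eps\ge e^{-\eta n}$ and $p<1$. Its numerator is a polynomial in $\eps$ with nonnegative coefficients and no constant term. So for $0<\eps\le e^{-\eta n}$ its logarithmic derivative is at least $1/\eps-2e(H)>0$. Hence it equals $1$ at exactly one point $p^*<1$.
\end{proof}

\noindent\textbf{Remark:} (i) By~\eqref{be}, Theorem~\ref{far} gives Sidorenko's inequality for all $p\ge1-1/r+e^{-\eta n}$. Any triangle-free graph can be made connected and given a long pendant path. So every triangle-free graph of chromatic number $r+1\ge 3$ is an induced subgraph of a connected graph of the same chromatic number that satisfies Sidorenko's inequality above any prescribed density greater than $1-1/r$. A graph with a triangle satisfies the inequality at no density in $(0,1)$, as one sees by subtracting a small multiple of $\phi(x)\phi(y)$, with $\int\phi=0$, from a constant.

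\medskip

\noindent (ii) By compactness, Theorem~\ref{main} implies stability: every large graph with density $p$ and nearly the minimum number of copies of $H$ is close in cut distance to one of the listed minimizers.

\medskip

\noindent (iii) Our results do not cover $k=1$. For odd cycles themselves the answer is different, and we do not determine it between the Tur\'an densities. We also say nothing about blow-ups of short cycles.

\medskip

In Section~\ref{upper} we describe the two constructions and derive Theorem~\ref{cycle}. Theorems~\ref{far} and~\ref{near} are proved in Sections~\ref{secfar} and~\ref{secnear}. Throughout, $c,C>0$ and all implicit constants depend only on $k,D,s$; note that $r\le D$. The values of $c$ and $C$ may change from line to line, and we ignore null sets.

\section{Upper bound constructions}\label{upper}
We first decompose a $(D,s)$-thin graph $G$. Cut $G$ at its vertices of degree different from $2$, or at one vertex if $G$ is a cycle. This gives at most $D(s+1)$ paths, some of which may be closed. From each path of length at least $43$, drop the first two and the last two edges. We obtain vertex-disjoint paths $R_1,\dots,R_\ell$ of lengths $m_j\ge39$. Let $F$ be the graph obtained from $G$ by deleting their interior vertices. Then $v(F)=O(1)$, the $2\ell$ ends form an independent set in $F$, and $m:=\sum m_j=n-O(1)$.

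\medskip
\noindent\textbf{Constructions for Theorem~\ref{main}:} The constant graphon gives $p^{e(H)}$. To evaluate $B_{r,p}$, call a map $\sigma:V(H)\to[r]$ a \emph{pattern}. An edge is \emph{inner} if its ends have the same color, and is a \emph{cross} edge otherwise. Let $e(\sigma)$ be the number of inner edges, and let $N_e$ be the number of patterns with $e(\sigma)=e$. Then
\begin{equation}\label{P}
r^{v(H)}t(H,B_{r,p})=P(r\eps),\qquad\text{where}\quad P(x):=\sum_eN_ex^e,\quad \eps:=p-1+1/r.
\end{equation}
A pattern is \emph{pure} if its inner edges are the $k^2$ edges between two adjacent classes. Let $N$ be the number of pure patterns. A \emph{transversal} is a copy of $G$ obtained by choosing one vertex from each class.

\begin{lemma}\label{count}
Let $H$ be as in Theorem~\ref{main}.\\
(i) Every pattern has $e(\sigma)\ge k^2$, with equality if and only if every transversal has exactly one inner edge.\\
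(ii) We have $N\ge1$ and $N_e\le n^{O(e)}N$.
\end{lemma}
\begin{proof}
(i) Every transversal has an inner edge, and a random transversal contains a given edge with probability $1/k^2$.

(ii) Since $G$ is color-critical, it has an $r$-coloring $\tau$ with exactly one monochromatic edge. So $N\ge1$. If $r=2$, then the inner edges determine the pattern up to swapping the colors, and $N_e\le2e(H)^e$.

Let $r\ge3$. Both ends of the monochromatic edge have degree at least $3$, as otherwise we could recolor one of them. Hence this edge lies in $F$. Given $\sigma$, recolor $F[k]$ according to $\tau$. Mark each interior vertex of $R_j$ that is within distance $3$, along $R_j$, of an end or of a vertex whose class meets an inner edge of $\sigma$. Every maximal run of marked vertices has at least three vertices, and each of the two classes next to it misses some color. So we can recolor the classes of each run monochromatically, leaving no inner edge on the paths. The result is a pure pattern that differs from $\sigma$ in $O(e(\sigma))$ vertices, and the bound follows.
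\end{proof}

\noindent\textbf{Graphs to which Theorem~\ref{main} applies:} Bollob\'as~\cite{B} showed that for every $r$ there are graphs of bounded maximum degree, chromatic number at least $r+1$ and arbitrarily large girth. Take a minimal $(r+1)$-chromatic subgraph of such a graph and attach a long pendant path. This gives examples of every chromatic number at least three.

\begin{proof}[Proof of Theorem~\ref{cycle}]
Apply Theorem~\ref{main} to $C_n$ with $D=2$ and $s=0$. Recording how many vertices of each class have color $1$ gives $t(C_n[k],B_{2,p})=\tr A_p^n$. By Lemma~\ref{count}, the equation for $p^*$ reads
$$2^{-kn}N_{k^2}(2p^*-1)^{k^2}=(1+o(1))2^{-nk^2}.$$
Finally, $N_{k^2}=2n(2^k-1)$ by~\eqref{centre} below, in which there are $2n$ terms, each with $|I|=2$.
\end{proof}

\section{Proof of Theorem~\ref{far}}\label{secfar}
Let $W$ have density $p\ge1/2$. For $x,y\in\Omega^k$, let $T(x,y)=\prod_{i,j}W(x_i,y_j)$. Let $f$ be the density of $F[k]$ as a function of the images of the $2\ell$ end classes. Then
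\begin{equation}\label{transfer}
t(H,W)=\int f(x^1,y^1,\dots,x^\ell,y^\ell)\prod_{j=1}^\ell T^{m_j}(x^j,y^j).
\end{equation}
If $W$ is not constant, then each of the $m$ steps along the paths gains a factor over the random graph. We show that this outweighs the loss on $F[k]$. Kr\'al', Volec and Wei~\cite{KVW} used a large bipartite piece in a similar way to construct common graphs.

For any graphon $W$ of density $p$, define
$$\Delta(W):=\int(d(x)-p)^2\,dx+t(C_4,W-p).$$
We have $0\le\Delta\le2$, and $\Delta=0$ only if $W$ is constant. Part (ii) below is a variant of estimates of Lov\'asz~\cite{Lloc}.

\begin{lemma}\label{delta}
Let $W$ be any graphon of density $p$, and let $\Delta=\Delta(W)$.\\
(i) $t(K_{k,k},W)\ge p^{k^2}(1+\Delta/2)$.\\
(ii) If $J$ is triangle-free, then $|t(J,W)-p^{e(J)}|\le2^{e(J)}\Delta$. If in addition $J$ has maximum degree at most $b$ and a matching of size $\nu$, then the bound can be multiplied by $\gamma^{\nu-2b-2}$ for any positive $\gamma$ with $2p\le\gamma\le1$.
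\end{lemma}
\begin{proof}
(i) Splitting off the constant functions, write $W=\left(\begin{smallmatrix}p&g^*\\ g&A\end{smallmatrix}\right)$. Here $V:=\|g\|^2=\int(d-p)^2$. Let $Z=\tr(gg^*+A^2)^2=V^2+2\|Ag\|^2+\tr A^4$. Squaring the block matrices gives
$$t(C_4,W)\ge(p^2+V)^2+Z\quad\text{and}\quad t(C_4,W-p)=V^2+2\|Ag\|^2+Z\le2Z.$$
So $t(C_4,W)\ge p^4(1+\Delta/2)$. Two applications of Jensen's inequality give $t(K_{k,k},W)\ge t(C_4,W)^{k^2/4}$.

(ii) Expand $t(J,W)=\sum_{A\subseteq E(J)}p^{e(J)-|A|}t(A,W-p)$. The terms with $|A|=1$ vanish. If $|A|\ge2$, then $A$ covers two vertices $u,v$ that are not adjacent in $J$. Integrating out $u$ gives a function of its $j\ge1$ neighbors in $A$, whose squared $L^2$-norm is $t(K_{2,j},W-p)$. This equals $V$ if $j=1$, and is at most $t(C_4,W-p)$ if $j\ge2$. The same holds for $v$. By Cauchy--Schwarz, the term is at most $\Delta$ in absolute value. Moreover, at least $\nu-2b-2$ edges of the matching avoid $u$, $v$ and their neighbors. Each of them contributes a further factor $p$ or $\iint|W-p|\le2p$.
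\end{proof}

We first deal with graphons that are close to a constant.

\begin{lemma}\label{local}
There is a constant $\Delta_0>0$ such that for large $n$, if $p\ge 1/2$ and $\Delta=\Delta(W)\le\Delta_0$, then $t(H,W)\ge p^{e(H)}(1+\Delta)$.
\end{lemma}
\begin{proof}
Let $\tilde T=p^{-k^2}T$ and $\tilde f=p^{-k^2e(F)}f$, and let $\Pi$ be the projection onto the constants. Each of
$$\int\tilde f-1,\qquad\|\tilde f-1\|_2^2,\qquad\|\tilde T1-1\|_2^2,\qquad\tr(\tilde T-\Pi)^4$$
is a linear combination of terms $t(J,W)/p^{e(J)}$, with $J$ triangle-free of bounded size, whose coefficients sum to zero. So each is $O(\Delta)$ by Lemma~\ref{delta}(ii).

Let $\lambda$ be the largest eigenvalue of $\tilde T$, with unit eigenfunction $\phi\ge0$. By Lemma~\ref{delta}(i), $\lambda\ge1+\Delta/2$. By interlacing, the other eigenvalues satisfy $\sum\lambda_i^4\le\tr(\tilde T-\Pi)^4=O(\Delta)$. In particular $|\lambda_i|\le1/2$ if $\Delta_0$ is small. Hence the kernel $\lambda^{-m_j}\tilde T^{m_j}$ is within $O(\Delta)$ of $\phi\otimes\phi$ in $L^2$.

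Write $1=a\phi+\psi$ with $\psi\perp\phi$. Then $\|\psi\|\le2\|\tilde T1-1\|$, so $a=1-O(\Delta)$. Thus $\Phi=\phi^{\otimes2\ell}$ satisfies $\int\Phi=1-O(\Delta)$ and $\|\Phi-1\|^2=O(\Delta)$. It follows that
$$\langle\tilde f,\Phi\rangle=\int\tilde f+\int\Phi-1+\langle\tilde f-1,\Phi-1\rangle=1+O(\Delta).$$
By~\eqref{transfer}, $t(H,W)/p^{e(H)}\ge(1+m\Delta/2)(1-C\Delta)$. This is at least $1+\Delta$ if $C\Delta_0\le1/2$ and $m$ is large.
\end{proof}

Call $W$ \emph{balanced} if $\langle w,Ww\rangle\le p(\int w)^{3/2}$ for every $w:\Omega\to[0,1]$. The next lemma shows that a balanced graphon is well connected.

\begin{lemma}\label{connect}
If $W$ is balanced, $p\ge1/2$ and $\beta=\beta(W)$, then $W^{11}(x,y)\ge c\beta^8$ for all $x,y$.
\end{lemma}
\begin{proof}
For every set $Z$ we have $p-2\int_Zd\le p(1-|Z|)^{3/2}$. Letting $|Z|\to0$ shows that $d\ge3p/4\ge3/8$. Also, if $1/11\le|A|\le10/11$, then
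\begin{equation}\label{cut}
2\int_{A\times A^c}W\ge p\left(1-|A|^{3/2}-(1-|A|)^{3/2}\right)\ge c.
\end{equation}
Let $S_x=\{z:W^2(x,z)\ge1/24\}$. Since $\int W^2(x,z)\,dz\ge9/64$, we have $|S_x|\ge1/11$. For any three points, the three values of $W^2$ sum to at least $3\cdot\frac38-1=\frac18$. So if $y\notin S_x$, then $S_x\cup S_y=\Omega$. In that case there is a set $A$ as in~\eqref{cut} with $A\subseteq S_x$ and $A^c\subseteq S_y$, which gives $W^5(x,y)\ge c$. Thus for all $x,y$ we can choose $j(x,y)\in\{2,5\}$ with $W^{j(x,y)}(x,y)\ge c$.

Fix $x$ and $y$. The pairs $(u,v)$ with $j(x,u)=j(x,v)$ have $W$-mass at least $\beta$. So there are $i,i'$ such that the pairs with $j(x,u)=j(x,v)=i$ and $j(v,y)=i'$ have mass at least $\beta/4$. Then both $W^{i+i'}(x,y)$ and $W^{i+i'+1}(x,y)$ are at least $c\beta$. One of these exponents is $5$, $7$ or $11$.

It remains to show that $W^{j+2}(x,y)\ge c\,W^j(x,y)^2$ for $j\ge2$. Let $a=W(x,\cdot)$ and $b=W^{j-1}(\cdot,y)$. Both take values in $[0,1]$, so
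$$\langle a,W^2b\rangle\ge\|W(ab)\|^2\ge\Big(\int d\cdot ab\Big)^2\ge(3/8)^2\langle a,b\rangle^2.\qedhere$$
\end{proof}

We need two known facts. First, repeated use of Jensen's inequality shows that for $\Psi:\Omega^j\to[0,1]$ and a positive integer $t$,
\begin{equation}\label{box}
\int\prod_{i\in[t]^j}\Psi(z_{1,i_1},\dots,z_{j,i_j})\ge\Big(\int\Psi\Big)^{t^j}.
\end{equation}
Second, Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBC} proved the following. If a graph with $v$ vertices and $q$ edges cannot be made $r$-partite by deleting fewer than $t$ edges, then it has at least $\frac{v^{r-1}}{e^{2r}r!}\big(q+t-(1-\frac1r)\frac{v^2}2\big)$ copies of $K_{r+1}$. Applying this to $W$-random graphs, we get
\begin{equation}\label{super}
t(K_{r+1},W)\ge c\,\beta(W)\quad\text{whenever }p\ge1-1/r.
\end{equation}

\begin{lemma}\label{global}
If $W$ is balanced, $p\ge1-1/r$ and $\beta=\beta(W)$, then $t(H,W)\ge c\beta^C\,t(K_{k,k},W)^m$.
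\end{lemma}
\begin{proof}
Let $L=k^{12}$, and let $\omega(x)=d(x)^L$ for $x\in\Omega^k$. Apply~\eqref{box} with $t=k$ to
$$\Psi=W(z_1,x)W(z_1,z_2)\cdots W(z_{11},z_{12})W(z_{12},y).$$
Lemma~\ref{connect} gives $\int\Psi\ge c\beta^8d(x)d(y)$. Since $W\le1$, we obtain
\begin{equation}\label{T13}
T^{13}(x,y)\ge\kappa\,\omega(x)\omega(y),\qquad\text{where }\kappa=(c\beta^8)^L.
\end{equation}
Let $\lambda$ be the largest eigenvalue of $T$, with unit eigenfunction $\phi\ge0$. Then $1\ge\lambda\ge t(K_{k,k},W)\ge2^{-k^2}$. By Cauchy--Schwarz, $\lambda\phi(x)\le d(x)^{k/2}\le d(x)$. Hence $\langle\omega,\phi\rangle\ge\lambda^L\int\phi^{L+1}\ge\lambda^L$, and so $\langle\omega,T^j\omega\rangle\ge c\lambda^j$ for even $j$. For odd $j\ge13$, by~\eqref{T13},
$$\langle\omega,T^j\omega\rangle\ge\kappa\langle\omega,\omega\rangle\langle\omega,T^{j-13}\omega\rangle\ge c\kappa\lambda^j.$$
Using~\eqref{T13} at both ends of $R_j$, we conclude that $T^{m_j}(x,y)\ge c\kappa^3\lambda^{m_j}\omega(x)\omega(y)$.

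Substitute this into~\eqref{transfer}. The remaining integral is the density of the graph obtained from $F[k]$ by adding $L$ new common neighbors to each end class. This graph has bounded size and is $(r+1)$-colorable. By~\eqref{box} and~\eqref{super}, its density is at least $c\beta^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}]
Suppose first that $W$ is balanced, and assume only that $\beta(W)\ge e^{-\eta n}/9$. If $\Delta(W)\le\Delta_0$, then Lemma~\ref{local} applies. Otherwise Lemmas~\ref{delta}(i) and~\ref{global} give
$$t(H,W)\ge ce^{-C\eta n}(1+\Delta_0/2)^mp^{mk^2}>p^{e(H)},$$
provided that $\eta$ is small and $n$ is large.

Now suppose that $W$ is not balanced. Choose $w:\Omega\to[0,1]$ maximizing $\langle w,Ww\rangle/(\int w)^{3/2}$. It exists by weak compactness, since the ratio is at most $(\int w)^{1/2}$. Let $a=\int w$, and let $W'$ be $W$ with the measure multiplied by $w/a$. Then $W'$ is balanced, and its density $p'$ satisfies $ap'^2>p^2$. By~\eqref{be}, $1-a\le4(p'-p)\le4\beta(W')$. Therefore
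$$\beta(W)\le\beta(W')+2(1-a)\le9\beta(W'),$$
and the first case applies to $W'$. As $e(G)\ge v(G)$ and $k\ge2$, we have $e(H)\ge2v(H)$. Thus
$$t(H,W)\ge a^{v(H)}t(H,W')\ge(ap'^2)^{v(H)}\,p'^{\,e(H)-2v(H)}>p^{e(H)}.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{near}}\label{secnear}
For a pattern $\sigma$, let $v_i$ and $e_i$ be its numbers of vertices and inner edges of color $i$, and write $\alpha^\sigma=\prod_i\alpha_i^{e_i}$ for $\alpha\in\mathbb R^r$. We first show that the patterns with the fewest inner edges favor an even distribution of edges among the parts.

\begin{lemma}\label{leading}
If $\alpha_i=1+u_i\ge0$ and $\sum u_i=0$, then $\sum_{e(\sigma)=k^2}\alpha^\sigma\ge N_{k^2}(1+c|u|^2)$.
\end{lemma}
\begin{proof}
Let $e(\sigma)=k^2$, so that every transversal has exactly one inner edge. Let $xy$ be an inner edge with $x\in V_a$ and $y\in V_b$. We claim that one of these classes is monochromatic. Otherwise pick $x'\in V_a$ and $y'\in V_b$ not having the color of $x$, and fix a vertex in every other class. The two transversals through $x,y$ and through $x',y'$ then have more inner edges in total than those through $x,y'$ and through $x',y$, a contradiction.

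Say $V_b$ is monochromatic. Every transversal through $x$ has its inner edge at $x$, so all inner edges meet $V_a$. Call a vertex $a$ with this property a \emph{center}. If $a$ is a center, then averaging over transversals shows that each vertex of $V_a$ lies in exactly $k$ inner edges, and their other ends must form a class. So if $V_a$ is monochromatic, then $\sigma$ is pure and has two centers. Otherwise it has one.

For $a\in V(G)$ and a proper $r$-coloring $\tau$ of $H-V_a$, let $I=I(a,\tau)$ be the set of colors that appear exactly $k$ times on the neighborhood of $V_a$. The extensions of $\tau$ with $k^2$ inner edges are exactly those that use colors of $I$ on $V_a$. Hence
\begin{equation}\label{centre}
\sum_{e(\sigma)=k^2}\alpha^\sigma=\sum_{(a,\tau)}\bigg[\Big(\sum_{i\in I}\alpha_i^k\Big)^k-\frac12\sum_{i\in I}\alpha_i^{k^2}\bigg].
\end{equation}

Let $\psi=(\sum_I\alpha_i^k)^k-\frac23\sum_I\alpha_i^{k^2}$. We claim that moving two coordinates in $I$ closer together, with their sum fixed, does not increase $\psi$. By homogeneity we may take them to be $\alpha_1=1$ and $\alpha_2=t\le1$. Then
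$$\partial_1\psi-\partial_2\psi\ge k^2(1-t^{k-1})\bigg[1+(k-1)t^k-\frac23\sum_{j=0}^kt^{(k-1)j}\bigg].$$
The last sum is at most $1+t^{k-1}+(k-1)t^k$, and $t^{k-1}\le(1+(k-1)t^k)/k$ by the AM--GM inequality. So the bracket is nonnegative, as claimed.

Consequently, if $|I|=j\ge1$ and $\bar\alpha$ is the mean of $\alpha$ on $I$, then the term in~\eqref{centre} is at least
$$\Big(j^k-\frac{2j}3\Big)\bar\alpha^{k^2}+\frac16\sum_{i\in I}\alpha_i^{k^2}.$$
Average over the permutations of the colors. By Jensen's inequality, the result is at least $j^k-j/2+j|u|^2/(6r)$. The numbers $j^k-j/2$ sum to $N_{k^2}$, and the lemma follows.
\end{proof}

From now on, let $W$ be as in Theorem~\ref{near}, and let $\beta=\beta(W)\ge\eps>0$. Put
$$\Lambda=\beta^{-1/(2k^2)},\qquad\gamma=4r\Lambda\beta,\qquad g_0=12D^2k^3.$$
Note that $1/\beta$, $1/\gamma$ and $\Lambda$ exceed every fixed power of $n$.

Replacing $\Omega$ by $\Omega\times[0,1]$, we may assume that $\beta$ is attained by a partition $X_1,\dots,X_r$. By minimality, the degree of a point into its own part is at most its degree into any other part. Write $|X_i|=(1+\zeta_i)/r$ and $M=\sum_{i\ne j}\int_{X_i\times X_j}(1-W)$. Counting edges gives
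\begin{equation}\label{edges}
\beta=\eps+M+|\zeta|^2/r^2.
\end{equation}

We clean the parts in two steps. Call a point \emph{weak} if its degree into some other part is less than $1/(16r)$. The weak points have measure at most $2rM$, and each has degree less than $1/(16r)$ into its own part. Let $W_1$ be obtained by setting $W$ to zero on all pairs that lie inside a part and contain a weak point. This removes mass at most $M/4$.

Let $d_1(z)$ be the $W_1$-degree of $z$ into its own part, and call $z$ \emph{heavy} if $d_1(z)>\Lambda\beta$. Let $h_i$ be the integral of $d_1$ over the heavy points of $X_i$, and let $h=\sum h_i$. Let $U_i$ be the restriction of $W_1$ to $X_i$, set to zero on all pairs containing a heavy point. We regard $U_i$ as a graphon on $X_i$ with the normalized measure. Let $\alpha_i$ be its density, and let $\Delta_i=\Delta(U_i)$. All degrees in $U_i$ are at most $\gamma/2$, and
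\begin{equation}\label{b}
\beta-M/4-2h\le b:=\sum|X_i|^2\alpha_i\le\beta.
\end{equation}

Let $z_\sigma$ be the expectation of $\prod_{uv\in E(H)}W(x_u,x_v)$ when the $x_u\in X_{\sigma(u)}$ are independent and uniform. Then
\begin{equation}\label{sum}
r^{v(H)}t(H,W)=\sum_\sigma z_\sigma\prod_i(1+\zeta_i)^{v_i},
\end{equation}
and each product here is $1+o(1)$ by~\eqref{edges}. The next two lemmas compare $z_\sigma$ with $\alpha^\sigma$. The distribution in the first one comes from the entropy proofs of Sidorenko's inequality~\cite{LiSz,CKLL}. We replace the logarithm by a function that is bounded above, which makes the error linear in $M$.

\begin{lemma}\label{few}
If $e=e(\sigma)<g_0$, then $z_\sigma\ge\alpha^\sigma-O(nM\gamma^e)$.
\end{lemma}
\begin{proof}
We may assume that $\alpha^\sigma>0$. By the girth condition, each nontrivial component $J$ of the graph of inner edges is a blow-up of a tree, possibly with unequal classes. Fix such a component, of color $i$, and write $U=U_i$, $\alpha=\alpha_i$, and $d_U$ for the degree in $U$. For a nonempty tuple $S$, let
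$$q(S)=\frac1\alpha\int U(z,S)\,d_U(z)^{1-|S|}\,dz.$$
This is the density of $|S|$ independent random neighbors of a point chosen with density $d_U/\alpha$. These densities are consistent under passing to subtuples, and $q(z)=d_U(z)/\alpha$ for a single point.

Let $A_1,A_2,\dots$ and $B_1,B_2,\dots$ be the classes on the two sides of the tree. Let $S_t$ be the union of the classes adjacent to $A_t$, and let $b_j$ be the number of classes adjacent to $B_j$. Glue the laws $q(S_t)$ along the tree, conditionally independently over the sets $B_j$. This gives a random image of $\bigcup B_j$ with density $\prod_t q(S_t)/\prod_j q(B_j)^{b_j-1}$. Then choose the vertices $z\in A_t$ conditionally independently, with density $U(z,S_t)d_U(z)^{1-|S_t|}/(\alpha q(S_t))$. Each $S_t$, each $B_j$ and each single vertex has density $q$. The product of $U$ over $E(J)$, divided by the joint density, equals
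$$\alpha^{e(J)}\prod_jq(B_j)^{b_j-1}\prod_tq(S_t)^{|A_t|-1}\prod_t\prod_{z\in A_t}q(z)^{|S_t|-1}.$$
Apart from $\alpha^{e(J)}$, this is a product of $e(J)-1$ factors $Y$. Each is the density of a random tuple evaluated at that tuple, so $\E[1/Y]\le1$.

Do this independently for all such components, and choose the other vertices uniformly in their parts. Let $\Gamma$ be the product of $W$ over the cross edges, and let $L=1+\sum(1-1/Y)$, summed over all factors. Then $\prod Y\ge1+\sum\log Y\ge L$. Also $\E L\ge1$ and $L\le e+1$. Therefore
$$z_\sigma\ge\alpha^\sigma\,\E[\Gamma L]\ge\alpha^\sigma\big(1-(e+1)\E[1-\Gamma]\big).$$
The ends of a cross edge are independent and have different colors. A vertex of color $i$ is uniform if $e_i=0$, and otherwise has density at most $\gamma/\alpha_i$. So each of the $O(n)$ cross edges contributes $O(M\gamma^e)$ to the union bound for $\alpha^\sigma\E[1-\Gamma]$.
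\end{proof}

\begin{lemma}\label{many}
For every $\sigma$, with $e=e(\sigma)$,
$$z_\sigma\ge\alpha^\sigma-O(n)\,2^e\gamma^{e/(2Dk)-2Dk-2}\Big(M+\sum\Delta_i\Big).$$
\end{lemma}
\begin{proof}
Let $J_i$ be the graph of inner edges of color $i$, and let $\nu_i$ be its matching number. Since $H$ has maximum degree at most $Dk$, we have $\nu:=\sum\nu_i\ge e/(2Dk)$. Use $U_i$ on the inner edges. A cross edge meets at most two edges of the matchings, so the union bound gives
$$z_\sigma\ge\prod t(J_i,U_i)-O(nM\gamma^{\nu-2}).$$
Both $t(J_i,U_i)$ and $\alpha_i^{e_i}$ are at most $\gamma^{\nu_i}$. By Lemma~\ref{delta}(ii), they differ by at most $2^e\Delta_i\gamma^{\nu_i-2Dk-2}$. Now replace the factors one at a time.
\end{proof}

The pure patterns pay for the heavy points and for the terms $\Delta_i$.

\begin{lemma}\label{pure}
If $\sigma$ is pure and its inner edges have color $i$, then\\
(i) $z_\sigma\ge\big(\max\{0,\alpha_i^k-O(nM\gamma^k)\}+c\Lambda\beta^{k-1}h_i\big)^k$, and\\
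(ii) $z_\sigma\ge\alpha_i^{k^2}(1+\Delta_i/2)-O(nM)$.
\end{lemma}
\begin{proof}
Part (ii) follows from Lemma~\ref{delta}(i) and the union bound over the cross edges.

For (i), let the inner edges join $V_a$ and $V_{a'}$. Let $A$ and $A'$ be the neighborhoods of these classes outside $V_a\cup V_{a'}$. They have bounded size and no vertex of color $i$, and they are disjoint because $G$ is triangle-free. We use the same letters for the random images of these sets. Let $\Gamma$ be the product of $W$ over the edges avoiding $V_a$. Since $\Gamma\ge\Gamma^k$, Jensen's inequality gives
$$z_\sigma=\E\Big[\Gamma\big(\E_{z\in X_i}W(z,A\cup V_{a'})\big)^k\Big]\ge\big(\E_{z\in X_i}\varphi(z)\big)^k,\quad\text{where }\varphi(z)=\E[\Gamma\,W(z,A\cup V_{a'})].$$

If $z$ is not heavy, use $U_i$ on the star from $z$ to $V_{a'}$. This star has density at least $\alpha_i^k$, and density at most $\gamma^k$ when any one of its vertices is fixed. By the union bound over the cross edges, these points contribute at least $\alpha_i^k-O(nM\gamma^k)$ to $\E\varphi$.

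If $z$ is heavy, let $\delta=d_1(z)/|X_i|$ and integrate over $V_{a'}$ first. The edges meeting $z$ or $V_{a'}$ give at least
$$\Psi=W(z,A)\big(\E_{y\in X_i}W_1(z,y)W(y,A')\big)^k,$$
and $\Psi\le\delta^k$. Neither $z$ nor any $y\in X_i$ with $W_1(z,y)>0$ is weak, so $\E\Psi\ge c\delta^k$ by Jensen's inequality. All other edges are cross edges. Hence
$$\varphi(z)\ge(c-O(nM))\delta^k\ge c\Lambda\beta^{k-1}d_1(z).$$
Integrating over the heavy points proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near}]
Let $Q=N\beta^{k^2}$ and
$$\Theta=\big(r^{v(H)}t(H,W)-P(r\eps)\big)/Q.$$
By~\eqref{P}, we must show that $\Theta\ge0$. Lemma~\ref{count} gives
\begin{equation}\label{Pbound}
P(x)\le n^{O(1)}Q\quad\text{and}\quad P'(x)\le n^{O(1)}Q/\beta\qquad\text{for }0\le x\le r\beta.
\end{equation}
For each $i$, there are $N/r$ pure patterns with inner edges of color $i$. If $h\ge\beta\Lambda^{-1/2}$, then by Lemma~\ref{pure}(i) the pure patterns contribute at least $c\Lambda^{k/2}Q$ to~\eqref{sum}, and $\Theta>0$. So we may assume that $h<\beta\Lambda^{-1/2}$. Then $b\ge\beta/2$ by~\eqref{edges} and~\eqref{b}.

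Let $P^*$ be the right hand side of~\eqref{sum} with $\alpha^\sigma$ in place of $z_\sigma$. We bound the error of this replacement using Lemma~\ref{count}. By Lemma~\ref{few}, the patterns with $e(\sigma)<g_0$ lose at most $n^{O(1)}NM\gamma^{k^2}=o(QM/\beta)$. We have $\beta\le\gamma\le4r\beta^{7/8}$. So by Lemma~\ref{many}, the other patterns lose at most
$$N\Big(M+\sum\Delta_i\Big)\beta^{-2Dk-2}\sum_{e\ge g_0}\beta^{e/(4Dk)}\le N\beta^{3k^2}\Big(M+\sum\Delta_i\Big),$$
where we used $3Dk^2-2Dk-2>3k^2$. Thus
\begin{equation}\label{step1}
r^{v(H)}t(H,W)\ge P^*-o(QM/\beta)-Q\beta^{2k^2}\sum\Delta_i.
\end{equation}

Next we equalize the parts. Write $|X_i|^2\alpha_i=(1+u_i)b/r$, so that $\sum u_i=\sum\zeta_i=0$. Then
$$P^*=\sum_e(rb)^eP_e(u,\zeta),\qquad\text{where}\quad P_e(u,\zeta)=\sum_{e(\sigma)=e}\prod_i(1+u_i)^{e_i}(1+\zeta_i)^{v_i-2e_i}.$$
Each $P_e$ is invariant under permuting the colors. So its gradient at the origin vanishes on the subspace $\sum u_i=\sum\zeta_i=0$. Its second derivatives are at most $n^{O(e)}N$ in absolute value when $|u_i|\le r$ and $|\zeta|\le1/n$. Hence
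\begin{align*}
P_e(u,\zeta)&\ge N_e-n^{O(e)}N(|u|^2+|\zeta|^2),\\
P_{k^2}(u,\zeta)&\ge P_{k^2}(u,0)-n^{O(1)}N|\zeta|(|u|+|\zeta|).
\end{align*}
Use the first bound for $e>k^2$, and the second together with Lemma~\ref{leading} for $e=k^2$. Applying the AM--GM inequality to the term $|\zeta||u|$, we get
\begin{equation}\label{step2}
P^*\ge P(rb)+Q\big(c|u|^2-n^{O(1)}|\zeta|^2\big).
\end{equation}

Finally we compare $b$ with $\eps$. Let $b_0=\beta-M/4$. By~\eqref{b} and~\eqref{Pbound}, $P(rb)\ge P(rb_0)-n^{O(1)}Qh/\beta$. By~\eqref{edges}, $b_0-\eps=3M/4+|\zeta|^2/r^2$. Since $P(x)/x$ is increasing,
$$P(rb_0)-P(r\eps)\ge P(rb_0)\frac{b_0-\eps}{b_0}\ge cQ\,\frac{M+|\zeta|^2}\beta.$$
Combining these estimates with~\eqref{step1} and~\eqref{step2}, we obtain
\begin{equation}\label{final}
\Theta\ge c\Big(|u|^2+\frac{M+|\zeta|^2}\beta\Big)-n^{O(1)}\frac h\beta-\beta^{2k^2}\sum\Delta_i.
\end{equation}

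If $|u|\ge1/2$, then $\Theta>0$, because $h/\beta<\Lambda^{-1/2}$ and $\Delta_i\le2$. So let $|u|<1/2$. Then $c\beta\le\alpha_i\le C\beta$ for every $i$, and $nM\gamma^k=o(\beta^k)$. Average the two bounds of Lemma~\ref{pure} with weights $1-\beta^{k^2}$ and $\beta^{k^2}$. For a pure pattern with inner edges of color $i$, this gives
$$z_\sigma\ge\alpha^\sigma-O(nM\gamma^{k^2})+c\Lambda\beta^{k^2-1}h_i+c\beta^{2k^2}\Delta_i.$$
Use this in place of Lemma~\ref{few} for the pure patterns. It adds $c\Lambda h/\beta+c\beta^{k^2}\sum\Delta_i$ to the right hand side of~\eqref{final}, which absorbs both negative terms. Therefore
$$\Theta\ge c\Big(|u|^2+\frac{M+|\zeta|^2+h}\beta+\beta^{k^2}\sum\Delta_i\Big)\ge0.$$

If $\Theta=0$, then $u=\zeta=0$ and $M=h=\Delta_1=\dots=\Delta_r=0$. So the parts have equal measure and $W=1$ between them. There are no weak or heavy points, and $W$ equals the same constant on every part. That is, $W=B_{r,p}$.
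\end{proof}

\end{document}
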